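# A short proof of the normal form for the nearly critical Zakharov–Kuznetsov line soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Pelinovsky's normal form theorem for line solitons of nearly critical speed on the cylinder. The amplitude solves the cubic normal form exactly, and the $O(\varepsilon^2)$ error bound holds for all positive times. The main tool is one weighted $L^2$ inequality, with weight $e^{2\mu x}/(A-\tanh(x/\sqrt5))$, which treats all transverse modes at once.

## 1. The theorem

Consider real solutions of
$$u_t+\partial_x(\Delta u+6u^2)=0,\qquad (x,y)\in\mathbb R\times\mathbb T,\quad \mathbb T=\mathbb R/2\pi\mathbb Z. \tag{1}$$
The line solitons are $u_c(x-4ct)$, where $u_c=c\,\mathrm{sech}^2(\sqrt c\,x)$. The critical value of $c$ is $c_*=1/5$.

We integrate against $dx\,dy/2\pi$ and write $\langle f,g\rangle=\int fg$, without complex conjugation. The $L^2$ norm is $\|f\|$. We put $H^k_\mu=e^{-\mu x}H^k$, $\|f\|_\mu=\|e^{\mu x}f\|$ and $\|f\|_{1,\mu}=\|e^{\mu x}f\|_{H^1}$. Set
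$$S=\mathrm{sech}(\sqrt{c_*}\,x),\quad T=\tanh(\sqrt{c_*}\,x),\quad q=u_{c_*},\quad \psi=S^3,\quad L=-\Delta+4c_*-12q,$$
$$w_0=-15S^2+\tfrac{15}2S^4,\qquad w_2=6(L+4)^{-1}\psi^2,$$
$$\lambda=\frac{128\sqrt{c_*}}{3\pi^2},\qquad \gamma=\frac{96\sqrt{c_*}}{\pi^2}\Big(\sqrt{c_*}\,\langle\psi^2,w_0+w_2\rangle+\frac{80}{27}\Big).$$
These are the constants $\lambda'(c_*)$ and $\gamma$ of [P]; see §3.

Given $C^1$ functions $a,c$, define $\tilde u$ by $u(x+4a(t),y,t)=u_{c(t)}(x)+\tilde u(x,y,t)$. Then (1) is equivalent to
$$\tilde u_t=\partial_x\big[(-\Delta+4\dot a-12u_c)\tilde u-6\tilde u^2\big]+4(\dot a-c)\partial_xu_c-\dot c\,\partial_cu_c. \tag{2}$$
This equation leaves $a$ and $c$ free. As in [P], they are fixed by the conditions
$$\langle\tilde u,u_c\rangle=\langle\tilde u,\zeta_c\rangle=0,\qquad \zeta_c=\int_{-\infty}^x\partial_cu_c. \tag{3}$$

**Theorem** ([P, Theorem 1]). *For each sufficiently small $\mu>0$ there are $\varepsilon_0,C_0>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$ and $u_0=u_{c_0}+\tilde u_0$, where*
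$$\|\tilde u_0-2\varepsilon\psi\cos y\|_{H^1\cap H^1_\mu}+|c_0-c_*|\le\varepsilon^2. \tag{4}$$
*Put $c_+=c_*+(\|u_0\|^2-\|q\|^2)/(2\sqrt{c_*})$, and let $b$ be the solution of*
$$\dot b=\lambda(c_+-c_*)b+\gamma|b|^2b,\qquad b(0)=\varepsilon. \tag{5}$$

*(a) We have $\gamma<0$, $|c_+-c_*|\le C_0\varepsilon^2$ and $0<b(t)\le C_0\varepsilon$ for $t\ge0$. Equation (1) has a unique solution $u\in C([0,\infty);H^1\cap H^1_\mu)$ with $u(0)=u_0$.*

*(b) There is exactly one pair $a,c\in C^1[0,\infty)$ for which the corresponding solution $\tilde u\in C([0,\infty);H^1\cap H^1_\mu)$ of (2) satisfies (3) and*
$$\|\tilde u-(be^{iy}+\bar be^{-iy})\psi\|_{H^1\cap L^2_\mu}+|c-c_*|+|\dot a-c|\le C_0\varepsilon^2\quad\text{for all }t\ge0. \tag{6}$$

*(c) If $(c_0,\tilde u_0)$ satisfies (3), then $(a,c,\tilde u)(0)=(0,c_0,\tilde u_0)$. In any case, the pair $(a-a(0),\,c-c(0)+c_0)$ gives a solution of (2) that has these initial values and satisfies (6).*

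The $L^2_\mu$ part of (6) is an addition to [P]. It shows that the amplitude defined there by symplectic projection also stays within $O(\varepsilon^2)$ of $b$.

## 2. Previous work and what is new

Yamazaki [Y] proved orbital and asymptotic stability at the critical speed, using the bifurcating branch of solitary waves, virial estimates and a Liouville theorem. His theorems do not give (5)–(6). The normal form theorem is due to Pelinovsky [P], and Bahri and Hajaiej [BH] adapted his argument to higher powers. I know of no other proof.

The argument of [P] modulates both speed and position. It uses a coupled system of modulation equations, constrained coercivity of the Hessian, successive near-identity transformations, and a numerical evaluation of $\gamma$. The proof below is simpler in the following ways.

- It linearizes at one fixed soliton and subtracts one explicit corrector. The speed $c(t)$ plays no role in the estimates and is read off at the end.
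- It rests on one linear inequality, Lemma 1, proved by integrating by parts and completing a square. It needs no constrained coercivity of the Hessian, no spectral theory of $\partial_xL$, no bifurcation theory and no numerics.
- That inequality controls both the remainder and the phase of the amplitude. What is left is a scalar differential inequality.

The proof also avoids two gaps in [P]. (Numbering refers to arXiv versions.)

First, the last remainder in [P, §3.4] is only shown to be $O(\varepsilon^2)$. It could therefore contribute $O(\varepsilon^3)$ to $\dot b$, which is the size of the retained terms. Even a smaller pointwise error would not exclude a slow drift of the phase.

Second, [P, Lemma 3.3] asserts that $L+1$ is $H^1(\mathbb R)$-coercive under the constraint $\langle f,\eta\rangle=0$, where $\eta=\int_{-\infty}^x\psi$. This fails because $\eta\notin L^2$. Indeed, take a bump function $\chi\ge0$ supported in $(1,2)$. For suitable bounded $\alpha_n$, the functions $\psi-\alpha_nn^{-1}\chi(x/n)$ satisfy the constraint. They converge in $H^1$ to the null vector $\psi$.

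**Credits.** The profiles $w_0,w_2$ and the use of momentum to determine $c_+$ come from [P]. Exponential weights go back to Kato [K]. Combining weighted decay with energy conservation is the method of Pego and Weinstein [PW]. Lemma 1 is a virial estimate in the tradition of Martel and Merle [MM]. Its reduction to a solvable Schrödinger operator is modelled on Martel's treatment of the dual equation with weight $\tanh$ [M]; I have not seen the present weight used for the equation itself. Step 3 below adapts the cone argument of invariant manifold theory.

I claim no novelty for the sign of $\gamma$. The corresponding sign for the stationary branch is in [Y, Proposition 1.3], and the resolvent bound used below serves the same purpose in [BH].

## 3. Preliminaries and proof of (a)

### Constants

Direct differentiation gives
$$LS^n=c_*\big[(4-n^2)S^n+(n^2+n-12)S^{n+2}\big].$$
Hence $Lw_0=12\psi^2$ and $L\psi=-\psi$. Since $\psi>0$, we have $L\ge-1$, so $w_2$ is well defined. It is an even function of $x$. Inverting $-\partial_x^2+4+4c_*$ shows that $w_2$ and its derivatives are $O(S^2)$.

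Let $\Lambda=\partial_cu_c|_{c=c_*}=S^2+\frac x2(S^2)'$. Differentiating the soliton equation $-u_c''+4cu_c-6u_c^2=0$ gives $L\Lambda=-4q$ and $Lq'=0$. Thus $L$ vanishes on
$$\mathcal N=\mathrm{span}\{q',\ \psi\cos y,\ \psi\sin y\}.$$

The integrals $I_n=\int_{\mathbb R}\mathrm{sech}^n$ satisfy $I_2=2$, $I_3=\pi/2$ and $I_{n+2}=\frac n{n+1}I_n$. With $\eta=\int_{-\infty}^x\psi$, they give
$$\begin{gathered}\langle q,\Lambda\rangle=\sqrt{c_*},\qquad \langle q,w_0\rangle=-12\sqrt{c_*},\qquad \|\psi\|^2=\tfrac{16}3\sqrt{c_*},\\ \langle\psi^2,\Lambda\rangle=4\sqrt{c_*},\qquad \langle\eta,\psi\rangle=\tfrac{5\pi^2}8,\qquad \sqrt{c_*}\,\langle\psi^2,w_0\rangle=-\tfrac{160}{21}.\end{gathered} \tag{7}$$
Since $L+4\ge3$, we have $\sqrt{c_*}\langle\psi^2,w_2\rangle\le2I_{12}<2$. As $-\frac{160}{21}+2+\frac{80}{27}<0$, it follows that $\gamma<0$.

In [P], $\gamma$ is written using $\tilde w_2=20(L+4)^{-1}S^2=5S^2+\frac{15}4S^4-w_2$. The two formulas agree, because $10I_8=\frac{45}4I_{10}$ gives $\langle\psi^2,w_0+w_2\rangle=-\langle\psi^2,\tilde w_2\rangle$.

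Put $\delta=c_+-c_*$. By (4), $u_0=q+2\varepsilon\psi\cos y+O(\varepsilon^2)$, so $|\delta|\le C\varepsilon^2$. The solution of (5) is positive and monotone, and $b^2\le\max(\varepsilon^2,\lambda\delta/|\gamma|)$. It either decreases or stays in $[\varepsilon,C\varepsilon]$. Therefore
$$0<b(t)\le C\varepsilon,\qquad b(t)\le Cb(\tau)\quad\text{for }0\le\tau\le t. \tag{8}$$

### The Cauchy problem

We quote two general results, neither of which involves solitons.

- [MP, Theorems 1.2 and 1.3]: for $u_0\in H^1$, equation (1) has a solution in $C([0,\infty);H^1)$ that conserves $\|u\|^2$ and $\int(\frac12|\nabla u|^2-2u^3)$.
- [Y, Proposition 2.2]: if also $u_0\in L^2_\mu$, then $W=e^{\mu x}u$ lies in $C([0,\infty);L^2)\cap C^\infty((0,\infty);H^\infty)$. On bounded time intervals, $\|W(t)\|_{H^k}\le C_kt^{-k/2}$ for each real $k\ge0$.

It remains to check continuity in $H^1_\mu$ at $t=0$, and uniqueness. The symbol of $-e^{\mu x}\partial_x\Delta e^{-\mu x}$ has real part $\mu^3-\mu(3\xi^2+k^2)$. Its semigroup $U(t)$ therefore gains $3/2$ derivatives at cost $Ct^{-3/4}$ for $t\le1$. Also $\|fg\|_{H^{-1/2}}\le C\|f\|_{H^{1/2}}\|g\|$, because $H^{1/2}\subset L^4$. Duhamel's formula with source $-12Wu_x$ gives
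$$\|W(t)-U(t)W(0)\|_{H^1}\le C\int_0^t(t-\tau)^{-3/4}\|W(\tau)\|_{H^{1/2}}\,d\tau.$$
The right side is bounded, so $W$ is bounded in $H^1$. The right side is then $O(t^{1/4})$, which proves continuity.

For two solutions, the equation for $e^{\mu x}(u_1-u_2)$ has source $-6e^{\mu x}\partial_x(u_1^2-u_2^2)$. Its $H^{-3/2}$ norm is at most $C\|u_1-u_2\|_\mu$. Duhamel's formula then gives $u_1=u_2$ on successive short intervals. This proves (a).

## 4. The weighted inequality

Fix $A=1.001$ and put
$$\rho=\frac1{A-T},\qquad \phi=e^{2\mu x}\rho.$$
The function $\rho$ is bounded above and away from zero. So $\langle\phi f,g\rangle$ is an equivalent inner product on real $L^2_\mu$.

**Lemma 1.** *For each sufficiently small $\mu>0$ there are $\nu,C>0$ such that*
$$2\langle\partial_xLf,\phi f\rangle\le-\nu\|f\|_{1,\mu}^2+C\langle f,q\rangle^2$$
*for all real $f\in H^3_\mu$ with $\phi f\perp\mathcal N$.*

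*Proof.* Rescale $x$ and $y$ by $\sqrt{c_*}$, and rename $\mu$ accordingly. Then $S=\mathrm{sech}\,x$ and $T=\tanh x$, and up to a positive factor $L=-\Delta+4-12S^2$. The transverse modes are $e^{i\sqrt5ky}$, $k\in\mathbb Z$. Constants in this proof are independent of small $\mu$.

Put $g=e^{\mu x}f$ and $F=\sqrt{\rho'}\,g=S\rho g$. We have
$$e^{\mu x}\partial_xLe^{-\mu x}=\partial_xL+\mu(3\partial_x^2+\partial_y^2-4+\mu^2+12S^2)-3\mu^2\partial_x.$$
Integrating by parts and using $S^2+|\rho''|\le C\rho'$, we get
$$-2\langle\partial_xLf,\phi f\rangle\ge D+2\mu\int\rho\,(|\nabla g|^2+g^2)-C\mu\|F\|^2, \tag{9}$$
where
$$D=-2\langle\partial_xLg,\rho g\rangle=\int\rho'(3g_x^2+g_y^2)+(4\rho'-\rho'''-12S^2\rho'-24S^2T\rho)g^2.$$

*Completing the square.* Write $\rho'=\ell^{-2}$ with $\ell=A\cosh x-\sinh x$, and let $j=\ell'/\ell$. Since $\ell''=\ell$, we have $j'=1-j^2$. Hence
$$\int\rho'g_x^2=\int(F_x+jF)^2=\int F_x^2+(2j^2-1)F^2,\qquad \rho'''=(6j^2-2)\rho'.$$
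Also $S^2\rho=(A-T)\rho'$. The terms in $j$ cancel, leaving
$$D=\int3F_x^2+F_y^2+(36T^2-24AT-9)F^2.$$
The potential equals $1-18S^2+2(3T-2)^2-24(A-1)T$. Thus
$$D\ge\mathcal Q(F)-0.024\|F\|^2,\qquad \mathcal Q(F)=\langle(3H-\partial_y^2+1)F,F\rangle,\quad H=-\partial_x^2-6S^2. \tag{10}$$

*Positivity.* On $L^2(\mathbb R)$, the operator $H$ has eigenvalues $-4$ and $-1$, with eigenfunctions $S^2$ and $ST$. It is nonnegative on their orthogonal complement. This classical fact follows from the factorizations
$$H+4=d_2^*d_2,\qquad d_2d_2^*=d_1^*d_1+3,\qquad d_1d_1^*=1-\partial_x^2,\qquad d_n=\partial_x+nT.$$
Let
$$\mathcal Z=\mathrm{span}\{S,\ ST,\ S^2\cos\sqrt5y,\ S^2\sin\sqrt5y\}.$$
On $\mathcal Z^\perp$ we bound the Rayleigh quotient of $\mathcal Q$ mode by mode.

- For $|k|\ge2$ it is at least $-12+20+1=9$.
- For $|k|=1$ the mode is orthogonal to $S^2$, so it is at least $-3+5+1=3$.
- For $k=0$ the mode is orthogonal to $ST$ and $S$. The squared cosine of the angle between $S$ and $S^2$ is $I_3^2/(I_2I_4)=3\pi^2/32$. By Bessel's inequality, the quotient is at least
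$$1-12\Big(1-\frac{3\pi^2}{32}\Big)=\frac{9\pi^2}8-11>\frac1{10}.$$

Let $F_{\mathcal Z}$ be the orthogonal projection of $F$ onto $\mathcal Z$. Since $\mathcal Z$ is a finite-dimensional subspace of $H^2$,
$$\mathcal Q(F)\ge\tfrac1{10}\|F\|^2-C\|F\|\,\|F_{\mathcal Z}\|.$$

The hypothesis $\phi f\perp\mathcal N$ says that $F$ is orthogonal to $e^{\mu x}$ times each of the last three generators of $\mathcal Z$. Moreover $\langle f,S^2\rangle=\langle F,e^{-\mu x}(AS-ST)\rangle$. Since $\|(e^{\pm\mu x}-1)S\|\le C\mu$, we obtain
$$\|F_{\mathcal Z}\|\le C\mu\|F\|+C|\langle f,S^2\rangle|.$$
For small $\mu$, (10) and Young's inequality now give $D\ge\frac1{20}\|F\|^2-C\langle f,S^2\rangle^2$. Insert this in (9). ∎

Return to the original variables and fix such a $\mu<\sqrt{c_*}$. By (7), $L^2_\mu=\mathcal N\oplus\mathcal Y$, where
$$\mathcal Y=\{f\in L^2_\mu:\ \langle f,q'\rangle=\langle f,\eta e^{\pm iy}\rangle=0\}.$$

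**Lemma 2.** *There are $\kappa,C>0$ with the following property. Let $w\in C([0,t_1];\mathcal Y)\cap C^1((0,t_1];H^3_\mu)$ satisfy*
$$w_t-\partial_x(Lw+R)-G\in\mathcal N,\qquad \|R\|_\mu+\|G\|_\mu+|\langle w,q\rangle|\le\kappa\|w\|_{1,\mu}+\omega(t).$$
*Then*
$$e^{\kappa t}\|w(t)\|_\mu\le C\|w(0)\|_\mu+C\sup_{\tau\le t}e^{\kappa\tau}\omega(\tau).$$

*Proof.* Let $f$ be $w$ minus its $\phi$-orthogonal projection onto $\mathcal N$. Then $w$ is the projection of $f$ onto $\mathcal Y$ along $\mathcal N$. So $f$ and $w$ have comparable norms, both in $L^2_\mu$ and in $H^1_\mu$. Also $Lf=Lw$ and $\langle f,q\rangle=\langle w,q\rangle$.

Put $E=\langle\phi f,f\rangle$. Lemma 1 gives
$$\dot E=2\langle w_t,\phi f\rangle\le-\nu\|f\|_{1,\mu}^2+C\langle w,q\rangle^2+C(\|R\|_\mu+\|G\|_\mu)\|f\|_{1,\mu}.$$
For small $\kappa$, Young's inequality yields $\dot E\le-4\kappa E+C\omega^2$. Integrating this proves the lemma. ∎

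## 5. Proof of (b) and (c)

### Setup

Write $u(x+X(t),y,t)=q+p$ with $\langle p,q'\rangle=0$. The $X$-derivative of this condition is $\|q'\|^2-\langle p,q''\rangle$. So the implicit function theorem gives a $C^1$ function $X$, with $|X(0)|\le C\varepsilon^2$, for as long as $\|p\|$ stays small. With $s=\dot X-4c_*$,
$$p_t=\partial_x\big(Lp+s(q+p)-6p^2\big). \tag{11}$$

Define
$$z=\frac{\langle p,\eta e^{-iy}\rangle}{\langle\eta,\psi\rangle},\qquad r=|z|,\qquad \sigma=\delta+\tfrac{20}3r^2,$$
$$B=2\,\mathrm{Re}(ze^{iy})\psi,\qquad V=\sigma\Lambda+r^2w_0+2\,\mathrm{Re}(z^2e^{2iy})w_2,$$
and decompose
$$p=B+v,\qquad v=V+w.$$
Then $v,V,w\in\mathcal Y$. By §3, the corrector $V$ satisfies
$$LV=6B^2-4\sigma q,\qquad \langle q,V\rangle+\tfrac12\|B\|^2=\sqrt{c_*}\,\delta.$$
The first identity turns (11) into
$$w_t=\partial_x(Lw+R)-V_t+(s-4\sigma)q'-B_t,\qquad R=sp-6v(2B+v). \tag{12}$$
Conservation of $\|u\|^2$ reads $\langle q,p\rangle+\frac12\|p\|^2=\sqrt{c_*}\,\delta$. The second identity turns this into
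$$\langle w,q\rangle=-\tfrac12\langle v,2B+v\rangle. \tag{13}$$

By (4),
$$|z(0)-\varepsilon|+\|v(0)\|_{H^1\cap H^1_\mu}+\|w(0)\|_\mu\le C\varepsilon^2.$$
Let $K$ be a large constant, and suppose that on $[0,t_1]$
$$r\le K\varepsilon,\qquad \|v\|_{H^1}\le K\varepsilon^2. \tag{14}$$
We will improve these bounds. From now on $C$ is independent of $K$, while the constants in $\lesssim$ and $O(\cdot)$ may depend on $K$. No constant depends on $\varepsilon$ or $t_1$. We choose $\varepsilon_0$ after $K$.

Products are estimated using $H^1\subset L^4$. In particular $\|fg\|_\mu\le C\|f\|_{H^1}\|g\|_{1,\mu}$.

### Step 1. The remainder

Put $m=r+\varepsilon^2$. Pairing (11) with $q'$ and using $Lp=Lv$ gives $|s|\lesssim\varepsilon^2$. Hence $\|R\|\lesssim\varepsilon^2m$. Pairing (12) with $\eta e^{-iy}$ and with $q'$ gives
$$\langle\eta,\psi\rangle\dot z=-\langle R,\psi e^{-iy}\rangle,\qquad |s-4\sigma|\lesssim\|w\|_\mu+\varepsilon^2m. \tag{15}$$
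In particular $|\dot z|\lesssim\varepsilon^2m$, so $e^{\kappa t}m(t)$ is increasing.

Write $R=s(B+V)-6V(2B+v)+(s-12B-6v)w$. Together with (13), this gives
$$\|R\|_\mu+\|V_t\|_\mu+|\langle w,q\rangle|\lesssim\varepsilon\|w\|_{1,\mu}+\varepsilon^2m.$$
The terms $(s-4\sigma)q'$ and $B_t$ in (12) lie in $\mathcal N$. Lemma 2 therefore yields
$$\|w\|_\mu\le C\varepsilon^2e^{-\kappa t}+O(\varepsilon^2m). \tag{16}$$

### Step 2. The amplitude equation

Expand
$$R=(4\sigma-12V)B+(sV-6V^2)+(s-4\sigma)B+(s-12B-6V-6v)w,$$
and pair with $\psi e^{-iy}$. The second term has only even transverse modes, so it contributes nothing. The last two terms contribute $O(m\|w\|_\mu+\varepsilon^2m^2)$. By (7), the first contributes
$$-\Big(\tfrac{80}3\sqrt{c_*}\,\sigma+12r^2\langle\psi^2,w_0+w_2\rangle\Big)z=-\langle\eta,\psi\rangle(\lambda\delta+\gamma r^2)z.$$
Thus (15) and (16) give
$$\dot z=(\lambda\delta+\gamma r^2)z+O(\varepsilon^2m^2+\varepsilon^3e^{-\kappa t}). \tag{17}$$

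### Step 3. The phase

We claim that wherever $z=re^{i\theta}\ne0$,
$$r|\dot\theta|\lesssim\varepsilon^3e^{-\kappa t}. \tag{18}$$

Fix such a time $t_0$ and put $\theta_0=\theta(t_0)$. Let superscripts $e$ and $o$ denote the even and odd parts under the fixed reflection $y\mapsto-2\theta_0-y$. This reflection commutes with $L$ and preserves $\mathcal Y$. With $\beta(t)=\mathrm{Im}(z(t)e^{-i\theta_0})$, we have
$$B^o=-2\beta\psi\sin(y+\theta_0),\qquad \beta(t_0)=0,\qquad \dot\beta(t_0)=r(t_0)\dot\theta(t_0).$$

The odd part of (11) is
$$v^o_t+B^o_t=\partial_x\big(Lv^o+(s-12p^e)(B^o+v^o)\big).$$
Here $|s|+\|p^e\|_{H^1}\lesssim\varepsilon$. Pairing with $\eta\sin(y+\theta_0)$ gives
$$|\dot\beta|\lesssim\varepsilon(|\beta|+\|v^o\|_\mu). \tag{19}$$

Let $M_1$ and $M_2$ be the maxima over $[0,t_0]$ of $e^{\kappa t}\|v^o\|_\mu$ and $e^{\kappa t}|\beta|$. Since $\langle v^o,q\rangle=0$, Lemma 2 applies to $v^o$ with $\omega\lesssim\varepsilon|\beta|$. It gives $M_1\lesssim\varepsilon^2+\varepsilon M_2$. Integrating (19) backward from $t_0$ gives $M_2\lesssim\varepsilon(M_1+M_2)$.

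Hence $M_1+M_2\lesssim\varepsilon^2$, uniformly in $t_0$. Now (19) at $t_0$ gives (18).

### Step 4. Comparison with the normal form

We show that
$$|z-b|\lesssim\varepsilon^2\quad\text{on }[0,t_1]. \tag{20}$$
Let $t_2$ be the first time at which $r=\varepsilon^2$, or $t_2=t_1$ if there is none.

On $[0,t_2]$ we have $m\le2r$. By (5) and (17), the difference $d=r-b$ satisfies
$$\dot d=\Big(\frac{\dot b}b-|\gamma|r(r+b)\Big)d+O(\varepsilon^2r^2+\varepsilon^3e^{-\kappa t}).$$
Take $M$ large, depending on $K$, so that in particular $|d(0)|<M\varepsilon^2$. Wherever $|d|\ge M\varepsilon^2$, the damping term absorbs the error $O(\varepsilon^2r^2)$, and
$$\frac{d}{dt}|d|\le\frac{\dot b}b\,|d|+O(\varepsilon^3e^{-\kappa t}).$$
By (8), the integrating factor $b(t)/b(\tau)$ is bounded. Integrating over each interval on which $|d|>M\varepsilon^2$ gives $|d|\lesssim\varepsilon^2$.

On $[0,t_2]$, (18) gives $|\dot\theta|\lesssim\varepsilon e^{-\kappa t}$, and $|\theta(0)|\lesssim\varepsilon$. So $|\theta|\lesssim\varepsilon$, and $|z-b|\le|d|+r|\theta|\lesssim\varepsilon^2$ there.

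Suppose $t_2<t_1$. Then $b(t_2)\lesssim\varepsilon^2$, so $b(t_2)<b(0)$ and $b$ is decreasing. Hence $b\lesssim\varepsilon^2$ after $t_2$, and $\lambda\delta\le|\gamma|b(t_2)^2\lesssim\varepsilon^4$. For $M'$ large, (17) now gives $\dot r\le O(\varepsilon^3e^{-\kappa t})$ wherever $r\ge M'\varepsilon^2$. Thus also $r\lesssim\varepsilon^2$ after $t_2$. This proves (20).

### Step 5. Closing the bounds

By (8) and (20), $r\le C\varepsilon$. The definition of $V$ and (16) then give $\|v\|_\mu\le C\varepsilon^2$.

The functional $\mathcal H(u)=\int(\frac12|\nabla u|^2+2c_*u^2-2u^3)$ is conserved, and $q$ is a critical point of it. Since $LB=0$ and $\int B^3=0$,
$$\mathcal H(u)-\mathcal H(q)=\tfrac12\|\nabla v\|^2+2c_*\|v\|^2-6\langle q,v^2\rangle-6\langle B^2,v\rangle-\langle6B+2v,v^2\rangle.$$
Evaluating at $t=0$ shows that the left side is at most $C\varepsilon^4$. At any time in $[0,t_1]$,
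$$\langle q,v^2\rangle+|\langle B^2,v\rangle|\le C\|v\|_\mu^2+Cr^2\|v\|_\mu\le C\varepsilon^4,$$
and the last term is $O(\varepsilon^5)$. Hence $\|v\|_{H^1}\le C\varepsilon^2$.

These constants $C$ do not depend on $K$. For $K$ large and then $\varepsilon_0$ small, (14) therefore holds with $K/2$ in place of $K$. Since $\dot X$ is bounded, $X$ extends to any finite endpoint, and the implicit function theorem continues it further. By continuity, (14) holds for all time. We conclude that
$$|z-b|+\|v\|_{H^1\cap L^2_\mu}+|s|\lesssim\varepsilon^2\qquad\text{for all }t\ge0. \tag{21}$$

### Step 6. Reading off $a$ and $c$

For $f\in L^2_\mu$ put
$$\Phi(h,c,f)=\big(\langle f(\cdot+h)-u_c,u_c\rangle,\ \langle f(\cdot+h)-u_c,\zeta_c\rangle\big),$$
where the translation is in $x$. Moving it onto the test functions shows that $\Phi$ is smooth near its zero $(0,c_*,q)$. At that point the Jacobian in $(h,c)$ has determinant $-\langle q,\Lambda\rangle^2\ne0$.

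Since $B$ has zero mean in $y$, we have $\Phi(h,c,q+p)=\Phi(h,c,q+v)$. By (21) and the implicit function theorem, this expression has a unique zero $(h(t),c(t))$ in a fixed neighbourhood of $(0,c_*)$, and $|h|+|c-c_*|\lesssim\varepsilon^2$.

By (11), the partial $t$-derivative of $\Phi(h,c,q+p(t))$ has components $-\langle Lv+s(q+p)-6p^2,\chi'\rangle$, where $\chi$ is a translate of $u_c$ or $\zeta_c$. These are continuous and $O(\varepsilon^2)$. Hence $h,c\in C^1[0,\infty)$ and $|\dot h|\lesssim\varepsilon^2$.

Set $a=(X+h)/4$. Then (3) holds, and
$$\dot a-c=c_*-c+\tfrac14(s+\dot h),\qquad \tilde u=(q+B+v)(\cdot+h)-u_c.$$
Together with (21), these formulas give (6).

Any pair satisfying (3) and (6) has $\|q(\cdot+4a-X)-q\|=O(\varepsilon)$. So $(4a-X,c)$ lies in the neighbourhood above and must equal $(h(t),c(t))$. This proves (b).

The same local uniqueness at $t=0$ gives the first statement of (c). Finally, $|a(0)|+|c(0)-c_0|\lesssim\varepsilon^2$. The constant shifts in (c) therefore change the left side of (6) by $O(\varepsilon^2)$, which is absorbed by enlarging $C_0$. ∎
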